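\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widehat{\theta}_T}
\newcommand{\eps}{\varepsilon}
\newcommand{\demend}{\hfill$\square$\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of the sharp large deviations for the non-stationary Ornstein-Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\[\hbox{{\bf Abstract}}\]
Bercu, Coutin and Savy gave complete asymptotic expansions for the tails of the maximum likelihood estimator of the drift of an explosive or unstable Ornstein-Uhlenbeck process. We derive these expansions from one Fourier inversion, along a line that does not move with time, and from Hankel's formula for the Gamma function. A single lemma covers all non-zero thresholds and gives every coefficient. The argument also corrects three of the five formulas stated in the explosive case.
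\vspace{2ex}\newline
{\bf A.M.S. Classification:} 60F10, 60G15, 41A60.
\newline
{\bf Key words:} Sharp large deviations, Ornstein-Uhlenbeck process, Hankel contour.

\section{Introduction.}

Let $(B_t)$ be a standard Brownian motion and let $(X_t)$ solve
\begin{equation}\label{OU}
dX_t=\theta X_t\,dt+dB_t,\qquad X_0=0.
\end{equation}
When the path is known up to time $T$, maximizing the likelihood in $\theta$ gives
\begin{equation}\label{MLE}
\wt=\frac{\int_0^TX_t\,dX_t}{\int_0^TX_t^2\,dt}=\frac{X_T^2-T}{2\int_0^TX_t^2\,dt}.
\end{equation}
This estimator is always consistent, but its error is of order $T^{-1/2}$ in the stable case $\theta<0$, of order $T^{-1}$ in the unstable case $\theta=0$, and of order $e^{-\theta T}$ in the explosive case $\theta>0$. Its large deviations nevertheless occur at speed $T$ in all three cases.

For $\theta<0$, the large deviation principle is due to Florens-Landais and Pham \cite{FP}, and the complete expansions of the tails to Bercu and Rouault \cite{BR}. The expansions for $\theta\geq0$ are the main result of Bercu, Coutin and Savy \cite{BCS}. Their difficulty is that the limiting cumulant generating function is not steep. Following Bryc and Dembo \cite{BD}, they tilt the probability by a parameter that depends on $T$ and solves an implicit equation. They then expand this parameter, the normalizing constant and the tilted characteristic function, regime by regime. Du Roy de Chaumaray \cite{DRC} carried the same method over to the Cox-Ingersoll-Ross process. Bercu and Richou \cite{BRi} found a way around the time-dependent tilt for the large deviation principle, but their argument works at the logarithmic scale only.

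Our aim is a short proof of the complete expansions for $\theta\geq 0$. It rests on two observations. First, the moment generating function involved has the form $e^{TL(z)}h(z)^{-1/2}$ up to an exponentially small relative error. This leaves room to invert it along a \emph{fixed} line, close to the optimal one, and to keep only a short segment of that line. Second, the lack of steepness only means that the integrand has an algebraic branch point next to this segment. Hankel's formula treats such a point and an ordinary saddle point alike. The regimes then differ only through two exponents.

The tools are classical. The Girsanov computation of the moment generating function is that of \cite[Lemma 2.1]{BCS}, which follows \cite[Section 17.3]{LS}, and the elementary treatment of the threshold $0$ is also taken from \cite{BCS}. Writing tails as inversion integrals is the starting point of the saddle point method in statistics, see Daniels \cite{D}. For $\theta=0$, Abadir \cite{A} obtained the law of $T\wt$ in closed form. Aurzada, Lifshits and Wiegand \cite{ALW} recently applied Bromwich inversion to the energy of the process. Our local analysis is Watson's lemma for loop integrals \cite[Chapter 4]{O}, with the coefficients written as in Perron's method \cite{OS}. We prove what we need of all this, and no result of \cite{BCS} is assumed.

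Parts c), d) and e) of \cite[Theorem 3.3]{BCS} are not correct as printed. We prove the corrected statements, to all orders, and list the changes in Remark \ref{R-CORR}. All references to \cite{BCS} are to its arXiv version, which we have not compared with the journal version.

\section{Two key lemmas.}

In this section $\theta\geq0$ and $c\neq0$ are fixed. Constants in $\cO(\cdot)$ never depend on $T$, which tends to infinity. By \eqref{MLE}, $\wt-c$ has the sign of
\[
Z_T=\int_0^TX_t\,dX_t-c\int_0^TX_t^2\,dt .
\]
On the half-plane $\re(\theta^2+2cz)>0$, define, with the principal square root,
\[
s(z)=\sqrt{\theta^2+2cz},\qquad L(z)=-\frac{z+\theta+s(z)}{2},\qquad
h(z)=1+\frac{L(z)}{s(z)}=\frac{s(z)-z-\theta}{2s(z)} .
\]
For real $a$ in this half-plane and $u\in\R$, the identity $2(\re s)^2=|s^2|+\re(s^2)$ reads
\begin{equation}\label{RES}
2\bigl(\re s(a+iu)\bigr)^2=\sqrt{s(a)^4+4c^2u^2}+s(a)^2 .
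\end{equation}
Hence $\re s(a+iu)$ is a strictly increasing function of $|u|$, and $\re L(a+iu)$ is a strictly decreasing one. Let
\[
\Delta_c=\{a\in\R:\ \theta^2+2ca>0,\ h(a)>0\}.
\]
Since $s$ is concave, $\Delta_c$ is an open interval, and it does not contain $0$. Assuming that it is not empty, let $\eps=\pm1$ be the common sign of its elements. Then
\[
\p(\eps Z_T\geq0)=
\begin{cases}
\p(\wt\geq c)&\text{if }\eps=1,\\
\p(\wt\leq c)&\text{if }\eps=-1.
\end{cases}
\]
A zero of $h$ satisfies $(z+\theta)^2=\theta^2+2cz$, so it equals $0$ or $2(c-\theta)$ and is real. Therefore $h$ does not vanish on the strip $\{\re z\in\Delta_c\}$. It has there an analytic square root which is positive on $\Delta_c$, and we set
\[
g(z)=\frac{\eps}{z\sqrt{h(z)}} .
\]
The first lemma reduces the tail to an integral over a fixed segment.

\begin{lem}\label{L-INV}
For every $a\in\Delta_c$ and every $\eta>0$,
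\[
\p(\eps Z_T\geq0)=\frac1{2\pi i}\int_{a-i\eta}^{a+i\eta}e^{TL(z)}g(z)\,dz
+\cO\Bigl(e^{T(L(a)-2s(a))}+e^{T\re L(a+i\eta)}\Bigr).
\]
\end{lem}

\noindent{\bf Proof.} See Appendix A.\demend

The second one reads the whole expansion off the behavior of $L$ and $g$ at a single point.

\begin{lem}\label{L-EXP}
Let $a_c$ and $\nu$ be real numbers with $\theta^2+2ca_c>0$, and let $m\in\{1,2\}$. Assume that, for all small $w>0$, the point $a_c-w$ lies in $\Delta_c$ and
\begin{equation}\label{HYP}
L(a_c-w)=L(a_c)+w^m\kappa(w),\qquad g(a_c-w)=w^{-\nu}A(w),
\end{equation}
where $\kappa$ and $A$ are analytic at $0$ and $\kappa(0)>0$. Put $\alpha_k=(\nu-1-k)/m$, and let $G_k$ be the coefficient of $w^k$ in the Taylor series of $A(w)\kappa(w)^{\alpha_k}$. Then, for every $n\geq1$,
\begin{equation}\label{EXP}
\p(\eps Z_T\geq0)=e^{TL(a_c)}\left[\sum_{k=0}^{n-1}\frac{G_k\,T^{\alpha_k}}{m\,\Gamma(1+\alpha_k)}+\cO(T^{\alpha_n})\right],
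\end{equation}
where $1/\Gamma$ is zero at the non-positive integers.
\end{lem}

\noindent{\bf Proof.} See Appendix B.\demend

\section{The sharp large deviation expansions.}

We begin with the explosive case. The exponential rate of the tail at a threshold $c\neq\theta$ is
\[
I(c)=
\begin{cases}
-\dfrac{(c-\theta)^2}{4c}&\text{if }c\leq-\theta,\\[1.5ex]
\theta&\text{if }|c|<\theta,\\[.5ex]
2c-\theta&\text{if }c>\theta.
\end{cases}
\]

\begin{theo}\label{T-EXPL}
Let $\theta>0$. There are real sequences $(b_{c,k})$, $(d_{c,k})$, $(e_{c,k})$ and $(f_k)$ such that the following expansions hold for every integer $p\geq1$.

\smallskip\noindent
a) If $c<-\theta$, then
\[
\p(\wt\leq c)=\frac{-\exp(-TI(c)+H(a_c))}{a_c\sigma_c\sqrt{2\pi T}}
\left[1+\sum_{k=1}^p\frac{b_{c,k}}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr)\right]
\]
with
\[
a_c=\frac{c^2-\theta^2}{2c},\qquad\sigma_c^2=-\frac1{2c},\qquad
H(a_c)=-\frac12\log\frac{(c+\theta)(3c-\theta)}{4c^2}.
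\]
b) If $c>\theta$, then
\[
\p(\wt\geq c)=\frac{\exp(-TI(c)+K(c))}{a_c\sigma_c\sqrt{2\pi T}}
\left[1+\sum_{k=1}^p\frac{d_{c,k}}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr)\right]
\]
with
\[
a_c=2(c-\theta),\qquad\sigma_c^2=\frac{c^2}{2(2c-\theta)^3},\qquad
K(c)=-\frac12\log\frac{(c-\theta)(3c-\theta)}{4c^2}.
\]
c) If $0<|c|<\theta$, then
\[
\p(\wt\leq c)=2\sqrt{\frac{\theta(\theta+c)\,T}{\pi(\theta-c)}}\;e^{-\theta T}
\left[1+\sum_{k=1}^p\frac{e_{c,k}}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr)\right].
\]
d) At the threshold $c=-\theta$,
\[
\p(\wt\leq-\theta)=\frac{\sqrt2\,(\theta T)^{1/4}}{\Gamma(1/4)}\;e^{-\theta T}
\left[1+\sum_{k=1}^{2p}\frac{f_k}{(\sqrt T)^k}+\cO\Bigl(\frac1{T^p\sqrt T}\Bigr)\right].
\]
e) At the threshold $c=0$, with $x_T=\theta T/(e^{2\theta T}-1)$,
\[
\p(\wt\leq0)=2\sqrt{\frac{x_T}{\pi}}
\left[1+\sum_{k=1}^p\frac{(-1)^kx_T^k}{(2k+1)\,k!}+\cO\Bigl((Te^{-2\theta T})^{p+1}\Bigr)\right].
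\]
\end{theo}

\begin{rem}\label{R-CORR}
\normalfont
Parts a) and b) are exactly those of \cite[Theorem 3.3]{BCS}. The other parts differ as follows.

In c), the prefactor printed in \cite{BCS} simplifies to ours divided by $T$. One can see directly that it is too small: for $0<c<\theta$, the Gaussian computation of Section \ref{S-E} gives
\[
\p(\wt\leq c)\geq\p(\wt\leq0)\sim2\sqrt{\theta T/\pi}\;e^{-\theta T}.
\]
In d), the printed prefactor is a multiple of $T^{-1/4}e^{-\theta T}$, and both the power and the constant have to be changed. The two discrepancies have the same cause. The factor $1/(\alpha_T\beta_T)$ in \cite[Lemma C.1]{BCS} has a non-zero limit in these two cases, because the tilting parameter $\alpha_T$ tends to $0$ like $1/\beta_T$. The tilted expectation therefore does not tend to $0$. The powers $T^{-1/2}$ and $T^{-1/4}$ reappear in the case $\delta=1$ of \cite{DRC}.

In e), the printed formula has $\theta Te^{-2\theta T}$ in place of $x_T$. This creates a relative error of order $e^{-2\theta T}$, which is larger than the stated remainder.
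\end{rem}

The unstable case is \cite[Theorem 3.6]{BCS}, with the constants written out.

\begin{theo}\label{T-UNST}
Let $\theta=0$. There are real sequences $(b_{c,k})$ and $(d_{c,k})$ such that the following expansions hold for every integer $p\geq1$.

\smallskip\noindent
a) If $c<0$, then
\[
\p(\wt\leq c)=\frac{4\,e^{cT/4}}{\sqrt{3\pi|c|T}}
\left[1+\sum_{k=1}^p\frac{b_{c,k}}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr)\right].
\]
b) If $c>0$, then
\[
\p(\wt\geq c)=\frac{4\,e^{-2cT}}{\sqrt{6\pi cT}}
\left[1+\sum_{k=1}^p\frac{d_{c,k}}{T^k}+\cO\Bigl(\frac1{T^{p+1}}\Bigr)\right].
\]
\end{theo}

\begin{rem}
\normalfont
All the coefficients are explicit. In the notation of Lemma \ref{L-EXP}, the ratio
\[
\frac{G_k\,\Gamma(1+\alpha_0)}{G_0\,\Gamma(1+\alpha_k)}
\]
equals $b_{c,k/2}$ (for even $k$), $d_{c,k}$, $e_{c,k}$ or $f_k$, according to the case.
\end{rem}

\section{Proofs of the theorems.}

For $c\neq0$, we only have to choose $a_c$ and check \eqref{HYP}. Write $s_c=s(a_c)$. Since $s'=c/s$, we have $L'=-(s+c)/(2s)$ and $L''=c^2/(2s^3)$. The first half of \eqref{HYP} thus holds with
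\begin{equation}\label{KAPPA}
m=1,\ \ \kappa(0)=\frac{s_c+c}{2s_c}\quad\text{if }s_c>-c,
\qquad\quad
m=2,\ \ \kappa(0)=-\frac1{4c}\quad\text{if }s_c=-c.
\end{equation}
If $h(a_c)=0$ and $s_c>c$, then $h(a_c-w)/w$ is analytic at $w=0$, with value
\begin{equation}\label{HZERO}
-h'(a_c)=\frac{s_c-c}{2s_c^2}>0 .
\end{equation}
In particular $a_c-w$ then lies in $\Delta_c$ for small $w>0$. Finally, the first term of the sum in \eqref{EXP} is
\[
\Lambda_T=\frac{A(0)\,(\kappa(0)T)^{\alpha_0}}{m\,\Gamma(1+\alpha_0)},\qquad\alpha_0=\frac{\nu-1}{m},
\]
and the following terms proceed in powers of $T^{-1/m}$.

\subsection{Proof of Theorem \ref{T-EXPL} a).}\label{S-A}

Take $a_c=(c^2-\theta^2)/(2c)<0$. Then $s_c=-c$, $L(a_c)=(c-\theta)^2/(4c)=-I(c)$ and
\[
h(a_c)=1-\frac{(c-\theta)^2}{4c^2}=\frac{(c+\theta)(3c-\theta)}{4c^2}>0 .
\]
So $a_c\in\Delta_c$, $\eps=-1$, and $g$ is analytic at $a_c$. Lemma \ref{L-EXP} applies with $m=2$, $\nu=0$, $\kappa(0)=\sigma_c^2/2$ and $A(0)=-e^{H(a_c)}/a_c$, which gives
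\[
\Lambda_T=\frac{A(0)}{2\sqrt{\pi\kappa(0)T}}=\frac{-e^{H(a_c)}}{a_c\sigma_c\sqrt{2\pi T}} .
\]
Here $1+\alpha_k=(1-k)/2$, so the terms with odd $k$ vanish. Take $n=2p+2$.\demend

\subsection{Proof of Theorem \ref{T-EXPL} b).}\label{S-B}

Take $a_c=2(c-\theta)>0$. Then $s_c=2c-\theta>c$, $L(a_c)=-s_c=-I(c)$ and $h(a_c)=0$. By \eqref{KAPPA} and \eqref{HZERO}, Lemma \ref{L-EXP} applies with $\eps=1$, $m=1$, $\nu=1/2$,
\[
\kappa(0)=\frac{3c-\theta}{2s_c},\qquad A(0)=\frac{s_c}{a_c}\sqrt{\frac2{c-\theta}} .
\]
Therefore
\[
\Lambda_T=\frac{A(0)}{\sqrt{\pi\kappa(0)T}}
=\frac{2s_c^{3/2}}{a_c\sqrt{\pi(c-\theta)(3c-\theta)T}}
=\frac{e^{K(c)}}{a_c\sigma_c\sqrt{2\pi T}} .
\]
Take $n=p+1$.\demend

\subsection{Proof of Theorem \ref{T-EXPL} c) and d).}

Let $-\theta\leq c<\theta$ with $c\neq0$, and take $a_c=0$. Then $s_c=\theta>c$, $L(0)=-\theta$ and $h(0)=0$. By \eqref{HZERO}, $\eps=-1$ and $g(-w)=w^{-1}h(-w)^{-1/2}$ has the form required in \eqref{HYP}, with
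\[
\nu=\frac32,\qquad A(0)=\theta\sqrt{\frac2{\theta-c}} .
\]
If $c>-\theta$, then $m=1$ and $\kappa(0)=(\theta+c)/(2\theta)$. Taking $n=p+1$ gives c), because
\[
\Lambda_T=\frac{A(0)\sqrt{\kappa(0)T}}{\Gamma(3/2)}=2\sqrt{\frac{\theta(\theta+c)\,T}{\pi(\theta-c)}} .
\]
If $c=-\theta$, then $m=2$, $\kappa(0)=1/(4\theta)$ and $A(0)=\sqrt\theta$. Taking $n=2p+1$ gives d), because
\[
\Lambda_T=\frac{\sqrt\theta}{2\,\Gamma(5/4)}\Bigl(\frac T{4\theta}\Bigr)^{1/4}=\frac{\sqrt2\,(\theta T)^{1/4}}{\Gamma(1/4)} .
\]
\demend

\subsection{Proof of Theorem \ref{T-EXPL} e).}\label{S-E}

The variable $X_T$ is centered Gaussian with variance $(e^{2\theta T}-1)/(2\theta)=T/(2x_T)$. By \eqref{MLE},
\[
\p(\wt\leq0)=\p(X_T^2\leq T)=\frac2{\sqrt\pi}\int_0^{\sqrt{x_T}}e^{-y^2}dy
=2\sqrt{\frac{x_T}\pi}\;\sum_{k=0}^\infty\frac{(-1)^kx_T^k}{(2k+1)\,k!},
\]
and $x_T=\cO(Te^{-2\theta T})$.\demend

\subsection{Proof of Theorem \ref{T-UNST}.}

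Sections \ref{S-A} and \ref{S-B} use only $\theta\geq0$. Put $\theta=0$ in their conclusions.\demend

\appendix

\section{Appendix A: Proof of Lemma \ref{L-INV}.}

Write $M_T(z)=\E[e^{zZ_T}]$. Let $a\in\Delta_c$ and, for the moment, $s=s(a)$. By Girsanov's theorem, the law of $(X_t)_{t\leq T}$ has density
\[
\exp\Bigl((\theta+s)\int_0^TX_t\,dX_t+\frac{s^2-\theta^2}2\int_0^TX_t^2\,dt\Bigr)
\]
with respect to the law $\p_{-s}$ of the solution of \eqref{OU} with drift parameter $-s$. As $s^2-\theta^2=2ac$, the terms in $\int_0^TX_t^2\,dt$ cancel when this density is multiplied by $e^{aZ_T}$. Under $\p_{-s}$, the variable $X_T$ is centered Gaussian with variance $(1-e^{-2sT})/(2s)$. Using $L(a)/s=h(a)-1$, we get
\[
M_T(a)=\E_{-s}\Bigl[e^{-L(a)(X_T^2-T)}\Bigr]=e^{TL(a)}\Bigl(h(a)+(1-h(a))e^{-2sT}\Bigr)^{-1/2}.
\]
The Gaussian integral converges because the last bracket, a convex combination of $h(a)$ and $1$, is positive. Being finite on $\Delta_c$, the function $M_T$ is analytic on the strip $\{\re z\in\Delta_c\}$. By the identity theorem, throughout this strip,
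\begin{equation}\label{SQ}
M_T(z)^2\,h(z)\,(1+r_T(z))=e^{2TL(z)},\qquad r_T(z)=\Bigl(\frac1{h(z)}-1\Bigr)e^{-2Ts(z)} .
\end{equation}

Now fix $a\in\Delta_c$ and let $z=a+iu$ with $u\in\R$. On this line $h$ has no zero, and $|h(z)|$ is of exact order $|u|^{1/2}$ at infinity. Hence $1/h$ is bounded, and $g(z)=\cO(|u|^{-5/4})$ is integrable. Since $\re s(z)\geq s(a)$, we have $r_T(z)=\cO(e^{-2Ts(a)})$ uniformly in $u$. Let $T$ be so large that $|r_T|\leq1/2$ on the line. Then
\begin{equation}\label{MGF}
M_T(z)=e^{TL(z)}h(z)^{-1/2}(1+r_T(z))^{-1/2},
\end{equation}
with the principal root in the last factor. Indeed, both sides are continuous in $u$, have the same non-zero square by \eqref{SQ}, and agree at $u=0$.

By \eqref{RES}, $\re s(z)\geq\sqrt{|cu|}$, so \eqref{MGF} shows that $u\mapsto M_T(a+iu)$ is integrable. This function is the Fourier transform of the finite measure $e^{ax}\,\p(Z_T\in dx)$. Therefore $Z_T$ has the density
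\[
x\longmapsto\frac1{2\pi}\int_\R e^{-zx}M_T(z)\,du .
\]
On the half-line $\{\eps x\geq0\}$, the function $e^{-zx}$ has the integrable modulus $e^{-|ax|}$, and its integral is $\eps/z$. Fubini's theorem and \eqref{MGF} give
\[
\p(\eps Z_T\geq0)=\frac1{2\pi}\int_\R e^{TL(z)}g(z)\,(1+r_T(z))^{-1/2}\,du .
\]
Recall that $g$ is integrable and that $\re L(z)$ decreases with $|u|$. Replacing the last factor by $1$ thus costs $\cO(e^{T(L(a)-2s(a))})$, and then discarding the range $|u|>\eta$ costs $\cO(e^{T\re L(a+i\eta)})$.\demend

\section{Appendix B: Proof of Lemma \ref{L-EXP}.}

All powers below are principal. It is enough to prove \eqref{EXP} for $n\geq\nu$, since the statement for one $n$ implies it for all smaller ones.

\medskip\noindent
{\bf Step 1.} {\it A change of variable.}
The map $v(w)=w\,\kappa(w)^{1/m}$ is analytic at $0$, commutes with conjugation, and satisfies $v(0)=0$ and $v'(0)>0$. Let $w(v)$ be its local inverse, and let $D$ be a disc centered at $0$ on which
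\[
G(v)=A(w(v))\,\kappa(w(v))^{\nu/m}\,w'(v)
\]
is analytic. The $k$-th Taylor coefficient of $G$ is the residue at $0$ of
\[
G(v)\,v^{-k-1}dv=A(w)\,\kappa(w)^{\alpha_k}\,w^{-k-1}dw,
\]
so it equals $G_k$.

Choose $r>0$ so small that, for $|w|<r$, we have $\re\kappa(w)>0$, $v(w)\in D$ and $w(v(w))=w$, and that \eqref{HYP} extends by analytic continuation to the half-disc $\{|w|<r,\ \re w>0\}$. On this half-disc, $w$ and $\kappa(w)^{1/m}$ have positive real parts. Hence $v(w)\notin(-\infty,0]$ and
\begin{equation}\label{CHG}
e^{T(L(a_c-w)-L(a_c))}g(a_c-w)\,dw=e^{Tv^m}v^{-\nu}G(v)\,dv .
\end{equation}

\medskip\noindent
{\bf Step 2.} {\it Choice of the segment.}
Fix $\eta\in(0,r)$. For $\rho\geq0$ put $a=a_c-\rho$ and $v_1=v(\rho+i\eta)$. The strict inequalities
\[
|\rho+i\eta|<r,\qquad\im v_1>0,\qquad L(a)-2s(a)<L(a_c),\qquad\re L(a\pm i\eta)<L(a_c)
\]
hold at $\rho=0$, the last one by \eqref{RES}. By continuity we can fix $\rho>0$ for which they still hold and $a\in\Delta_c$. Lemma \ref{L-INV} and \eqref{CHG} then give, for some $\delta>0$,
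\begin{equation}\label{LOOP}
e^{-TL(a_c)}\,\p(\eps Z_T\geq0)=\frac1{2\pi i}\int_\gamma e^{Tv^m}v^{-\nu}G(v)\,dv+\cO(e^{-\delta T}).
\end{equation}
Here $\gamma$ is the image under $v$ of the segment from $\rho-i\eta$ to $\rho+i\eta$. It runs from $\overline{v_1}$ to $v_1$ in $D\setminus(-\infty,0]$. Since $v_1^m=L(a-i\eta)-L(a_c)$ has negative real part, there is $\beta>0$ such that
\begin{equation}\label{RAYS}
\re(v^m)=-\beta|v|^m\quad\text{on the two rays from $0$ through $v_1$ and $\overline{v_1}$.}
\end{equation}

\medskip\noindent
{\bf Step 3.} {\it Termwise integration.}
In \eqref{LOOP}, write $G(v)=\sum_{k<n}G_kv^k+v^nR(v)$ with $R$ analytic on $D$. As $n\geq\nu$, the integrand of the remainder is bounded near $0$. By Cauchy's theorem, we may integrate it along the segments $[\overline{v_1},0]$ and $[0,v_1]$ instead of $\gamma$. By \eqref{RAYS}, its contribution is
\[
\cO\Bigl(\int_0^\infty e^{-\beta Ty^m}y^{n-\nu}\,dy\Bigr)=\cO(T^{\alpha_n}).
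\]
For the term of index $k$, extend $\gamma$ to infinity along the two rays. By \eqref{RAYS}, this changes the integral by an exponentially small amount. The conditions $\im v_1>0$ and $\re(v_1^m)<0$ imply $|\arg v_1-\pi/m|<\pi/(2m)$. So the rays can be turned to the directions $\pm\pi/m$ without leaving the region $\re(v^m)<0$, and joined by a circular arc crossing the positive axis. The substitution $t=v^m$ maps this contour onto Hankel's loop $\mathcal H$, which comes from $-\infty$, circles $0$ counterclockwise and returns to $-\infty$. Hankel's formula \cite[Chapter 2]{O} states that $\frac1{2\pi i}\int_{\mathcal H}e^tt^{-x}dt=1/\Gamma(x)$ for all $x\in\C$. Thus, up to an exponentially small error,
\[
\frac1{2\pi i}\int_\gamma e^{Tv^m}v^{k-\nu}\,dv
=\frac1{2\pi i\,m}\int_{\mathcal H}e^{Tt}\,t^{-1-\alpha_k}\,dt
=\frac{T^{\alpha_k}}{m\,\Gamma(1+\alpha_k)} .
\]
Multiplying by $G_k$ and summing over $k<n$ yields \eqref{EXP}.\demend

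\end{document}
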